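\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\dc}{\mathrm d^{\mathrm c}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm c}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rmax}{rmax}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{Im}

\title{Smooth counterexamples to the zero-mass conjecture}
\author{Claude}
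\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $n\ge2$ we find a plurisubharmonic function on $\C^n$ that is smooth outside the origin, has Lelong number zero, and solves $(\ddc u)^n=\delta_0$. We prove that such a function exists in a given Denjoy--Carleman class if and only if the class is not quasianalytic. The smooth examples extend to one-pole Green functions on $\PP^n$, where every Lelong number in $[0,1]$ can be prescribed.
\end{abstract}

\section{Introduction}

Consider a plurisubharmonic function $u$ near $0\in\C^n$, $n\ge2$, which is locally bounded away from $0$. Its Monge--Amp\`ere measure $\MA(u)=(\ddc u)^n$ is defined in \cite[Chapter~III, \S4]{Dem}, and it has an atom at $0$ whenever the Lelong number $\nu(u,0)$ is positive. The zero-mass conjecture of Guedj and Rashkovskii predicted the converse; see \cite[Question~7]{DGZ} and \cite{Ras16}.

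The prediction is correct for singularities of finite {\L}ojasiewicz exponent \cite{Ras16} and for $S^1$-invariant ones \cite{Li24,HLX23}. Li and Xia \cite{LX26} recently disproved it in general. They constructed a function $u$, with $\e^u$ continuous, such that
\begin{equation}\label{eq:main}
 u^{-1}(-\infty)=\{0\},\qquad \MA(u)=\delta_0,\qquad \nu(u,0)=0.
\end{equation}
Qin \cite{Qin26} then adapted their iteration to $\PP^n$ and obtained one-pole Green functions with any Lelong number in $[0,1]$.

Both constructions use maxima and give continuity away from the pole. They leave open whether \eqref{eq:main} has a solution that solves $(\ddc u)^n=0$ classically on a punctured neighborhood of $0$. Ordinary smoothing does not answer this, because it destroys the equation. We show that smooth solutions exist, and we determine exactly how smooth they can be in the Denjoy--Carleman scale.

Let $M=(M_k)_{k\ge0}$ be a logarithmically convex sequence with $1=M_0\le M_1$. A smooth function $f$ is of class $C^M$ if on each compact set
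\[
 |\partial^\alpha f|\le C^{|\alpha|+1}\,|\alpha|!\,M_{|\alpha|}
\]
for some $C$ and all $\alpha$. The class is \emph{quasianalytic} if its members are locally determined by their Taylor series. By the Denjoy--Carleman theorem, this happens exactly when $\sum_k M_k/((k+1)M_{k+1})=\infty$.

\begin{theorem}\label{thm:main}
Let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item[(i)] There is a plurisubharmonic function $u$ near $0\in\C^n$ which satisfies \eqref{eq:main} and is of class $C^M$ outside $0$.
\item[(ii)] The class $C^M$ is not quasianalytic.
\end{enumerate}
When \textup{(ii)} holds, $u$ can be chosen on all of $\C^n$, with $u=\log\|z\|+O(1)$ at infinity.
\end{theorem}

Thus \eqref{eq:main} has solutions that are $C^\infty$ outside $0$, and even solutions in every Gevrey class of order greater than one. For $M_k=(\log(k+\e))^{pk}$ with $p\ge0$, there is a solution precisely when $p>1$. Since $\e^u$ is automatically continuous, subtracting a constant recovers the properties obtained in \cite{LX26} on the polydisc.

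The existence statement is the case $\lambda=0$ of the next result, which also strengthens \cite[Theorem~1.1]{Qin26}. The Fubini--Study form $\omega_{\mathrm{FS}}$ is normalized to have volume one.

\begin{theorem}\label{thm:projective}
Let $n\ge2$, $p\in\PP^n$ and $\lambda\in[0,1]$, and suppose that $C^M$ is not quasianalytic. There is an $\omega_{\mathrm{FS}}$-plurisubharmonic function $G$ on $\PP^n$, of class $C^M$ outside $p$, such that
\[
 G(p)=-\infty,\qquad (\omega_{\mathrm{FS}}+\ddc G)^n=\delta_p,\qquad \nu(G,p)=\lambda.
\]
\end{theorem}

For the construction we use the recursion of Li and Xia, in Qin's homogeneous form with variable degrees. The new point is that the two components of the iterates converge \emph{separately}, to functions that are pluriharmonic wherever they are finite. A regularized maximum of these limits is smooth and still solves the equation.

The implication (i)$\Rightarrow$(ii) takes more work. Write $\dd u\wedge\dc u\wedge(\ddc u)^{n-1}=J\,\dd V$, and let $S(t)$ be the mean of $\log J$ on $\{u=t\}$ for the Monge--Amp\`ere boundary measure. If $\nu(u,0)=0$, then $S$ must grow faster than linearly as $t\to-\infty$. This use of entropy follows an idea of Chi Li for geodesic rays \cite{CLi}, and the convexity of $S$ is a local analogue of \cite{BB17}.

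We compute $S''$ along the Monge--Amp\`ere foliation, using the curvature formulas that go back to Bedford and Burns \cite{BB79,Bur82}. It is controlled by the number of critical points of $u$ on the leaves. These points form a set of real codimension two, on which Stokes' formula bounds their number by data near a single level set.

The main difficulty is that the foliation degenerates where $(\ddc u)^{n-1}=0$. It need not extend there, even continuously, as $|z_1z_2|^2$ shows; see \cite{KP09,YY26} for earlier work on such points. We prove that in a quasianalytic class the degenerate points contribute no boundary term.

Section~\ref{sec:prelim} fixes the tools, and Section~\ref{sec:example} proves Theorem~\ref{thm:projective}. Section~\ref{sec:degenerate} treats the degenerate points, and Section~\ref{sec:quasi} completes the proof of Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

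Our convention is $\dc=\frac1{2\pi\ii}(\partial-\bar\partial)$, so that $\ddc\log|z|=\delta_0$ on $\C$. We use Skoda's theorem \cite{Sko72} in the following form: if $\nu(u,0)=0$, then $\e^{-Cu}$ is integrable near $0$ for every $C>0$.

\subsection{Denjoy--Carleman classes}

The class $C^M$ is an algebra, contains the real-analytic functions, and is closed under composition \cite[\S\S2, 4]{BM04}. If it is not quasianalytic, it contains nonzero nonnegative functions on $\R$ with arbitrarily small support.

If it is quasianalytic, let $\mathcal C$ be the union of the classes defined by the shifted sequences $(M_{k+j})_k$, $j\ge0$. Then $\mathcal C$ is quasianalytic and is also closed under differentiation. We need two theorems about it.

\begin{theorem}[{\cite[Theorem~5.9]{BM04}}]\label{thm:resolution}
Let $h\not\equiv0$ be of class $\mathcal C$ on a connected open set in $\R^N$. Every compact subset has a neighborhood $W$ with a map $\pi\colon\widetilde W\to W$ of class $\mathcal C$, composed of finitely many blowings-up with smooth centers, such that $h\circ\pi$ and $\Jac\pi$ are locally monomials in a common coordinate system, up to nonvanishing factors.
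\end{theorem}

\begin{theorem}[\cite{RSW03}]\label{thm:ominimal}
The restrictions of functions of class $\mathcal C$ to compact boxes generate an o-minimal structure on the real field.
\end{theorem}

In an o-minimal structure, the finite sets in a definable family have uniformly bounded cardinality. Applying this to the fibers of coordinate projections, we see that the $d$-dimensional submanifolds in a bounded definable family have uniformly bounded $d$-dimensional volume.

\subsection{The Monge--Amp\`ere foliation}

Let $u$ be smooth and plurisubharmonic with $(\ddc u)^n=0$. Set
\[
 \omega=\ddc u,\qquad T=\omega^{n-1},\qquad \mu=\dd u\wedge\dc u\wedge T=J\,\dd V.
\]
Let $h$ be the trace of the adjugate of $(u_{i\bar j})$, and put $h_n=\det(u_{i\bar j})_{i,j<n}$. The coefficients of $T$ are bounded by a constant times $h$.

On $U=\{h>0\}$, the kernel of $\omega$ is a complex line $\gamma(z)\in\PP^{n-1}$. These lines are tangent to a foliation by complex curves, on which $u$ is harmonic \cite{BK77}. After a unitary change of coordinates, a flow box is given by $z=F(v,c)$, where $c\in\R^{2n-2}$, $F$ is holomorphic in $v$, and $F_n=v$. The form $F^*\omega$ is closed and annihilates the leaves, so it is a symplectic form in $c$ alone. Hence integrating against $T$ means integrating over each plaque and then over $c$. Moreover,
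\begin{equation}\label{eq:J}
 J\circ F=\mathrm{const}\cdot (h_n\circ F)\,|\partial_v(u\circ F)|^2.
\end{equation}

The next lemma is a form of the computation in \cite{BB79,Bur82}.

\begin{lemma}\label{lem:curvature}
On each plaque, the form $\kappa=\ddc\log h_n=k\,\ii\,\dd v\wedge\dd\bar v$ is nonnegative. Either $k\equiv0$, or $\ddc\log k\ge c_n\kappa$ as currents, where $c_n>0$ depends only on $n$.
\end{lemma}

\begin{proof}
Take Darboux coordinates $c=(c',c'')$. Let $A$ and $B$ be the Jacobian matrices of $(F_1,\dots,F_{n-1})$ with respect to $c'$ and $c''$. They are holomorphic in $v$. Let $g$ be the matrix of the Levi form in the first $n-1$ variables, so that $\det g=h_n$. After scaling $c$, the Darboux condition reads
\[
 \im(A^*gA)=\im(B^*gB)=0,\qquad \im(A^*gB)=I.
\]
Thus $A^*gA$ is real and positive definite, and $Z=A^{-1}B$ is symmetric with $\im Z=(A^*gA)^{-1}$. It follows that
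\[
 \log h_n=-\log|\det A|^2-\log\det\im Z.
\]
So $\kappa$ is the pullback, by the holomorphic map $Z$, of the invariant K\"ahler form of the Siegel upper half-space. The holomorphic sectional curvature of that form is bounded above by a negative constant, which gives the inequality.
\end{proof}

\section{The example}\label{sec:example}

\subsection{Two limit potentials}

\begin{proposition}\label{prop:pair}
For each $\lambda\in[0,1]$ there are plurisubharmonic functions $\psi,\psi'$ on $\C^3$ with the following properties.
\begin{enumerate}
\item[(a)] The functions $\e^{\psi}$ and $\e^{\psi'}$ are continuous, and are multiplied by $|\zeta|$ when $Z=(Z_0,Z_1,Z_2)$ is multiplied by $\zeta\in\C$.
\item[(b)] Each of $\psi,\psi'$ is pluriharmonic where it is finite.
\item[(c)] The set $\{\psi=\psi'=-\infty\}$ is the line $\{Z_1=Z_2=0\}$.
\item[(d)] The function $\max\{\psi,\psi'\}(1,\cdot)$ has Lelong number $\lambda$ at $0\in\C^2$.
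\end{enumerate}
\end{proposition}

\begin{proof}
For $\lambda=1$, take $\log|Z_1|$ and $\log|Z_2|$. Otherwise choose rationals $1=\lambda_0>\lambda_1>\cdots$ tending to $\lambda$. Write $\lambda_{j+1}/\lambda_j=k_j/D_j$ with positive integers $k_j<D_j$, and put $d_j=D_0\cdots D_{j-1}$. Following \cite{LX26,Qin26}, define homogeneous polynomials $a_j,b_j$ of degree $d_j$ by $a_0=Z_1$, $b_0=Z_2$ and
\[
 a_{j+1}=b_j^{D_j},\qquad
 b_{j+1}=a_j^{D_j}+\varepsilon_jZ_0^{d_j(D_j-k_j)}b_j^{k_j},
\]
with $\varepsilon_j>0$ to be chosen. By induction, their common zero set is $\{Z_1=Z_2=0\}$.

Let $(\psi_j,\psi_j')=d_j^{-1}(\log|a_j|,\log|b_j|)$ for even $j$, and take the same pair in reverse order for odd $j$. Put $\rho_j=\max\{\e^{\psi_j},\e^{\psi_j'}\}$. Let $\Delta$ be the closed unit polydisc in $\C^3$, and set
\[
 K_j=\Delta\cap\bigl\{\max(|Z_1|,|Z_2|)\ge2^{-j}\bigr\},\qquad
 \eta_j=\min_{i\le j}\,\min_{K_i}\rho_i\in(0,1].
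\]
The value $\varepsilon_j=0$ would give $(\psi_{j+1},\psi'_{j+1})=(\psi_j,\psi'_j)$. We can therefore choose $\varepsilon_j>0$ so small that
\[
 |\e^{\psi_{j+1}}-\e^{\psi_j}|+|\e^{\psi'_{j+1}}-\e^{\psi'_j}|\le2^{-j-2}\eta_j\qquad\text{on }\Delta.
\]
By homogeneity, $\e^{\psi_j}$ and $\e^{\psi_j'}$ converge locally uniformly on $\C^3$. Their limits $\e^\psi,\e^{\psi'}$ satisfy (a). The functions $\psi,\psi'$ are plurisubharmonic, and they equal $\log|Z_1|$ and $\log|Z_2|$ on $\{Z_0=0\}$.

Near a point where $\psi$ is finite, the $\psi_j$ are eventually pluriharmonic and converge uniformly. The same holds for $\psi'$, which proves (b). The function $\rho=\lim\rho_j$ satisfies $\rho\ge\rho_j/2$ on $K_j$, and (c) follows.

For (d), set $Z_0=1$. By induction, $a_j$ and $b_j$ vanish at the origin to order at least $k_0\cdots k_{j-1}=\lambda_jd_j$. The Schwarz lemma gives $\rho_j(1,z)\le C\|z\|^{\lambda_j}$ on the unit bidisc, with $C$ independent of $j$. So the Lelong number is at least $\lambda$.

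At the points $(1,0,t)$ with $t>0$, all $a_j$ and $b_j$ are nonnegative. There $\rho_{j+1}\ge\rho_j$ and $b_{j+1}\ge\varepsilon_jb_j^{k_j}$. Hence
\[
 \rho(1,0,t)\ge\rho_j(1,0,t)\ge c_jt^{\lambda_j}
\]
with $c_j>0$ independent of $t$. So the Lelong number is at most $\lambda_j$ for every $j$.
\end{proof}

\subsection{The regularized maximum}

\begin{proof}[Proof of Theorem~\ref{thm:projective} and of \textup{(ii)}$\Rightarrow$\textup{(i)} in Theorem~\ref{thm:main}]
Choose $\theta\ge0$ of class $C^M$, supported in $[-1,1]$, with integral one. As in \cite[Chapter~I, \S5]{Dem}, put
\[
 \rmax(x)=\int_{\R^n}\max_i y_i\,\prod_{i=1}^n\theta(y_i-x_i)\,\dd y.
\]
Differentiation under the integral shows that $\rmax$ is of class $C^M$. It is convex, nondecreasing in each variable, and within $1$ of the maximum. It does not depend on $x_i$ in the region $x_i<\max_jx_j-2$, so some of its arguments may be $-\infty$. Finally,
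\begin{equation}\label{eq:translation}
 \rmax(x_1+c,\dots,x_n+c)=\rmax(x)+c.
\end{equation}

On $\C^{n+1}$ define the plurisubharmonic function
\[
 \Psi(Z)=\rmax\bigl(\psi(Z_0,Z_1,Z_2),\psi'(Z_0,Z_1,Z_2),\log|Z_3|,\dots,\log|Z_n|\bigr).
\]
Consider a point outside the line $\{Z_1=\dots=Z_n=0\}$. By (c), at least one argument is finite there. By (a), the arguments equal to $-\infty$ at that point can be replaced nearby by a large negative constant without changing $\Psi$. By (b), the other arguments are pluriharmonic nearby.

Thus $\Psi$ is locally the composite of $\rmax$ with $n$ pluriharmonic functions, and so is of class $C^M$. By \eqref{eq:translation}, the real Hessian of $\rmax$ has rank at most $n-1$. The same is then true of the complex Hessian of $\Psi$.

We may assume $p=[1:0:\dots:0]$. By (a) and \eqref{eq:translation}, $G=\Psi-\log\|Z\|$ descends to an $\omega_{\mathrm{FS}}$-plurisubharmonic function on $\PP^n$. It has a pole at $p$ and is of class $C^M$ elsewhere. Its Monge--Amp\`ere measure vanishes outside $p$ and has total mass one by Stokes' formula, so it is $\delta_p$. The Lelong number of a maximum is the minimum of the Lelong numbers, so (d) gives $\nu(G,p)=\lambda$.

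For $\lambda=0$, the function $u=\Psi(1,\cdot)$ has all the properties required in Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
The hypotheses in Theorem~\ref{thm:main}(i) cannot be relaxed in either of two natural ways.

First, replace $\rmax$ by $\frac12\log\sum_i\e^{2x_i}$. This gives a solution of \eqref{eq:main} that is real-analytic outside a closed pluripolar set. So regularity is needed on the whole punctured neighborhood.

Second, apply Whitney's approximation theorem in the fine $C^2$ topology to $u+\|z\|^2$ on $\C^n\setminus\{0\}$. This gives a real-analytic strictly plurisubharmonic function within distance $1$ of it. By Demailly's comparison theorem, that function has zero Lelong number and residual mass one. So the equation outside $0$ is needed as well.
\end{remark}

\section{Degenerate points of the foliation}\label{sec:degenerate}

In this section $u$ is smooth and plurisubharmonic, and $\omega^n=0$.

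\subsection{Limits of leaves}

The following lemma restricts the limits of $\gamma$ at points of $\{h=0\}$. It concerns only Taylor series and does not use quasianalyticity.

\begin{lemma}\label{lem:formal}
Let $q\colon(\R^{2n-3}\times\R,0)\to(\C^n,p)$ be a smooth germ, with variables $(t,s)$, and put $\Gamma(t)=q(t,0)$. Assume the following.
\begin{enumerate}
\item[(a)] $q^*T$ is $s^m$ times a volume form for some integer $m$, and $\Gamma^*\omega^{n-2}\ne0$ at $0$.
\item[(b)] $\gamma\circ q$ extends smoothly to $s=0$, with value $\ell$ at the origin. The map $\dd\Gamma(0)$ is injective, and its image meets $\ell$ only in $0$.
\item[(c)] $h$ vanishes to the same finite order $r\ge1$ at all the points $\Gamma(t)$.
\end{enumerate}
Then the Taylor term of degree $r$ of $h$ at $p$ vanishes on $\ell$.
\end{lemma}

\begin{proof}
We regard the leaves through the points $q(t,s)$ as a family of formal curves over the $s$-axis. We show that the normalization of this family is regular at $s=0$, and that its central fiber lies in $\{h=0\}$.

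\emph{Step 1: coordinates.}
Let $\sigma=q^*\omega$. On each slice $s=\mathrm{const}$ it has rank $2n-4$. Darboux's theorem with a parameter gives coordinates $t=(t_1,\dots,t_{n-1},t_1',\dots,t_{n-2}')$ in which
\[
 \sigma=\sigma_0+\dd E\wedge\dd s,\qquad \sigma_0=\sum_{j\le n-2}\dd t_j\wedge\dd t_j'.
\]
By (a), $\partial E/\partial t_{n-1}$ is $s^m$ times a nonvanishing function. After changing $t_{n-1}$, we have $E=E_0+s^mt_{n-1}$ with $E_0$ independent of $t_{n-1}$. The Hamiltonian flow of $E_0$ removes the term $\dd E_0\wedge\dd s$. So we may assume
\begin{equation}\label{eq:normal}
 \sigma=\sigma_0+s^m\,\dd t_{n-1}\wedge\dd s.
\end{equation}
Write $\partial_j=\partial/\partial t_j$ and $\partial_j'=\partial/\partial t_j'$. Let $\mathcal P$ be the real span of these fields and $\partial_s$. Let $\mathcal P_0$ be the real span of the $\partial_j,\partial_j'$ with $j\le n-2$.

Take unitary coordinates with $p=0$ and $\ell=\C e_n$. By (a) and (c), the kernel $K$ of $\omega(0)$ has complex dimension two, and it contains $\ell$. The map $\dd\Gamma(0)$ induces a real symplectic isomorphism $\mathcal P_0\to\C^n/K$. The vectors $\partial_1\Gamma(0),\dots,\partial_{n-2}\Gamma(0)$ span a Lagrangian subspace of $\C^n/K$, and hence form a complex basis of it. By \eqref{eq:normal} we have $\partial_{n-1}\Gamma(0)\in K$, and by (b) this vector is not in $\ell$. Therefore
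\begin{equation}\label{eq:basis}
 \det(\partial_1\Gamma,\dots,\partial_{n-1}\Gamma,e_n)\ne0\quad\text{at }t=0.
\end{equation}

\emph{Step 2: the formal leaf.}
Put
\[
 k_0=\Frac\R[[t]],\qquad k=k_0(\ii),\qquad O=k[[s]],\qquad L=k((s)).
\]
A bar denotes conjugation of coefficients. From now on we identify smooth germs in $(t,s)$ with their Taylor series.

Let $V$ be the generator of $\gamma$ with $V_n=1$. By (b), $V\circ q$ is smooth. By (a), the Taylor series of $h_n\circ q=(h/\|V\|^2)\circ q$ is nonzero. For $s\ne0$, parametrize the leaf through $q(t,s)$ by $F(v)$, with $F(0)=q$ and $\partial_vF=V(F)$. The Taylor coefficients of $F$ in $v$ are polynomials in $1/h_n(q)$ and the derivatives of $u$ at $q$. They therefore define
\[
 F=\Gamma+x(v)\in L[[v]]^n,\qquad x(0)\in sO^n,\qquad F_n=q_n+v.
\]

Let $H(x,x^*)$ be the Taylor series of the matrix $(u_{i\bar j})$ at the point $\Gamma(t)+x$, with $x^*$ standing for $\bar x$. Its entries lie in $k[[x,x^*]]$. Write $H[X,Y]=\sum H_{ij}X_iY_j$. We have $\partial_vF\in\ker\omega$ and $F^*\omega=\sigma$. Expanding these facts gives, with $H=H(x(v),\bar x(v^*))$ and $\bar F=\bar F(v^*)$,
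\begin{gather}
 H[\partial_vF,\,\cdot\,]=0,\qquad H[\,\cdot\,,\partial_{v^*}\bar F]=0,\label{eq:kernel}\\
 \tfrac{\ii}{\pi}\bigl(H[\xi F,\eta\bar F]-H[\eta F,\xi\bar F]\bigr)=\sigma(\xi,\eta)
 \qquad(\xi,\eta\in\mathcal P).\label{eq:pullback}
\end{gather}

Let $\mathfrak p$ be the kernel of the substitution $O[[x]]\to L[[v]]$, $x\mapsto x(v)$. It is defined by Taylor's formula at $x(0)$. Let $A_0=O[[x]]/\mathfrak p$. Polarizing $u_{\bar j}$ gives series $G_j\in O[[x]]$ with
\[
 \partial G_j/\partial x_i=H_{ij}(x,\bar x(0)),\qquad G_j(x(0))=0.
\]
By \eqref{eq:kernel} at $v^*=0$, they lie in $\mathfrak p$. Since $h_n(q)\ne0$, the series $G_1,\dots,G_{n-1}$ are part of a regular system of parameters at the prime $(x-x(0))$. That prime has height $n$ and strictly contains $\mathfrak p$. Hence $\mathfrak p$ has height $n-1$, and $\dim A_0=2$.

The normalization $A$ of $A_0$ is finite over $A_0$. It is a complete normal local domain contained in $L[[v]]$. Denote its maximal ideal by $\mm$ and its fraction field by $\mathcal F$. Setting $v=0$ defines an $O$-algebra map $A\to O$. Consequently $A/\mm=k$ and $s\notin\mm^2$, and an element of $A$ is a unit exactly when its value at $v=0$ is a unit of $O$.

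Differentiate the equations $G_j(x(v))=0$ and use $F_n=q_n+v$. This shows that $\partial_vF$ and $\xi F$, for $\xi\in\mathcal P$, have entries in $\mathcal F$. By the chain rule, $\partial_v$ and the $\xi$ are derivations of $\mathcal F$. Each has a nonzero multiple that preserves $A$, and such a multiple is $\mm$-adically continuous.

Call $y\in\mm$ a \emph{parameter} if $(s,y)$ is $\mm$-primary. Then $A$ is finite over $k[[s,y]]$, and $\partial_vy\neq0$ because $y\notin O$. The derivations
\[
 D_y=\frac{1}{\partial_vy}\,\partial_v,\qquad D_\xi=\xi-(\xi y)D_y
\]
are the unique extensions to $\mathcal F$ of the derivations $\partial/\partial y$ and $\xi$ of $k[[s,y]]$. In particular they commute. We write $D_j$ and $D_s$ when $\xi=\partial_j$ and $\xi=\partial_s$. By \eqref{eq:kernel}, the identities \eqref{eq:kernel} and \eqref{eq:pullback} remain true with $D_y,D_\xi$ in place of $\partial_v,\xi$. This replacement may be made in either factor or in both.

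\emph{Step 3: evaluation at points.}
Let $\Omega$ be obtained by adjoining $\ii$ to a real closure of $k_0((s))$. It is an algebraic closure of $L$. Both the conjugation and the $s$-adic valuation extend to it. A \emph{point} is an $O$-algebra map $\epsilon\colon A\to\Omega$. Its kernel is a prime of height one not containing $s$, and its image is a finite free $O$-module.

We claim that \eqref{eq:kernel} and \eqref{eq:pullback} can be evaluated at any pair $(\epsilon,\bar\epsilon')$, provided that the vectors involved are regular at these points. After clearing denominators, each identity has the form of a finite sum
\[
 \sum_l a_l(v)\,\Phi_l(x(v),\bar x(v^*))\,\bar b_l(v^*)=0,
 \qquad a_l,b_l\in A,\quad\Phi_l\in O[[x,x^*]].
\]
The coefficient of each power of $v^*$ is an element of $A[1/s]$, so we may apply $\epsilon$ to it. Expand the resulting identity in an $O$-basis of $\epsilon(A)$. This gives finitely many vanishing elements of the conjugate ring $\bar A$, to which we apply $\bar\epsilon'$. The claim follows.

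\emph{Step 4: primes not containing $s$.}
For a nonzero real combination $\xi$ of $\partial_{n-1}$ and $\partial_s$, put
\[
 \Delta_\xi=\det(\partial_vF,\partial_1F,\dots,\partial_{n-2}F,\xi F).
\]
For every parameter $y$,
\begin{equation}\label{eq:det}
 \Delta_\xi/\partial_vy=\det(D_yF,D_1F,\dots,D_{n-2}F,D_\xi F).
\end{equation}
Let $\qq$ be a prime of height one with $s\notin\qq$. By prime avoidance, there is a parameter $y$ that is a uniformizer at $\qq$. The completion of $A_\qq$ is $L'[[y]]$, with $L'$ finite over $L$. On it $D_y$ is $\partial/\partial y$, and the $D_\eta$ act on coefficients. So these derivations preserve $A_\qq$. We show that \eqref{eq:det} is a unit in $A_\qq$.

Take a point $\epsilon$ with kernel $\qq$. Put $X=\epsilon(D_yF)$ and $X_\eta=\epsilon(D_\eta F)=\eta(\Gamma+\epsilon x)$, and write $X_j$ when $\eta=\partial_j$.

First, $X\ne0$. Indeed, \eqref{eq:pullback} at $v^*=0$ expresses $\sigma$, which has rank $2n-2$ over $L$, as the antisymmetrization of a bilinear form that factors through $H(\epsilon x,\bar x(0))$. This matrix therefore has rank at least $n-1$. It is the Jacobian matrix of the $G_j$ at $\epsilon$. Hence $A_0$ is regular at $\qq\cap A_0$, and its localization there equals $A_\qq$. The chain rule now writes $1=D_yy$ as an $A_\qq$-linear combination of the entries of $D_yF$. So $X\neq0$.

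By Step~3, $X$ lies in the kernel of the Hermitian matrix $H_\epsilon=H(\epsilon x,\overline{\epsilon x})$. The associated alternating form $\omega_\epsilon$ satisfies $\omega_\epsilon(X_\eta,X_{\eta'})=\sigma(\eta,\eta')$. It remains to see that $X_1,\dots,X_{n-2},X_\xi$ are independent modulo this kernel. Consider the equations
\begin{equation}\label{eq:system}
 \omega_\epsilon\Bigl(\sum_{j\le n-2}c_jX_j,\,X_\eta\Bigr)=0\qquad(\eta\in\mathcal P_0).
\end{equation}
They form a square linear system in the real and imaginary parts of the $c_j\in\Omega$. The entries of $\epsilon x$ are Puiseux series in $s$ of positive order, and $\mathcal P_0$ acts on them termwise. So, modulo elements of positive valuation, \eqref{eq:system} is the corresponding system for $H(0,0)$ and the vectors $\eta\Gamma$. That system is invertible by Step~1. Thus \eqref{eq:system} forces all $c_j=0$.

Now suppose that $\sum c_jX_j+cX_\xi$ lies in the kernel, where we may take $c\in\{0,1\}$. Since $\sigma(\xi,\mathcal P_0)=0$, the $c_j$ solve \eqref{eq:system} and hence vanish. If $c=1$, we get $\sigma(\xi,\cdot)=0$, which contradicts \eqref{eq:normal}. This proves that \eqref{eq:det} is a unit at $\qq$.

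Write $\Delta=\Delta_{\partial_{n-1}}$ and $\Delta'=\Delta_{\partial_s}$. We deduce that
\begin{equation}\label{eq:ratio}
 \Delta'/\Delta\in A.
\end{equation}
For $c\in\R$, the element $g=\Delta/(\Delta'-c\Delta)$ has no pole at any prime of height one not containing $s$. There are finitely many primes of height one containing $s$, and each is a pole of $g$ for at most one $c$. By normality, $g\in A$ for all but finitely many $c$. At $v=0$, we have $\Delta'\in O$ by (b), and $\Delta$ is a unit of $O$ by \eqref{eq:basis}. After excluding one more value of $c$, the element $g$ is therefore a unit of $A$. Then $\Delta'/\Delta=c+1/g\in A$.

\emph{Step 5: primes containing $s$.}
Let $\qq\ni s$ have height one, and let $y$ be any parameter. Embed $\mathcal F$ in the field of Puiseux series in $s$ over an algebraic closure of $k((y))$, so that the order in $s$ induces the valuation of $\qq$. The derivations $D_y$, $D_j$ and $D_s$ act termwise. In particular, $D_y$ and the $D_j$ do not decrease orders, and they preserve $A_\qq$. We show that \eqref{eq:det}, with $\xi=\partial_{n-1}$, is a unit in $A_\qq$.

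The reduction $x_\qq$ of $x$ modulo $\qq$ is a nonzero vector of Puiseux series in $y$ of positive order. So $D_jF$ reduces to $\partial_j\Gamma$ plus terms of positive order in $y$. Also $D_yF$ reduces to $\partial_yx_\qq\ne0$. By \eqref{eq:kernel} at $v^*=0$, the leading coefficient of $\partial_yx_\qq$ lies in the kernel of $H(0,0)$. The vectors $\partial_1\Gamma,\dots,\partial_{n-2}\Gamma$ are independent modulo that kernel. Hence $D_yF,D_1F,\dots,D_{n-2}F$ are independent modulo $\qq$.

Choose $n-1$ components $F'$ of $F$ for which the corresponding minor is a unit in $A_\qq$, and let $F''$ be the remaining component. Subtract from $D_{n-1}$ and $D_s$ suitable combinations of $D_y,D_1,\dots,D_{n-2}$, so as to obtain derivations $\widetilde D$ and $\widetilde D_s$ that annihilate $F'$. Their commutator is a combination of $D_y,D_1,\dots,D_{n-2}$ that annihilates $F'$. It is therefore zero.

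Up to a unit, the determinant in question is $f=\widetilde DF''$. Moreover $\widetilde D_sF''/f=\Delta'/\Delta$, which lies in $A$ by \eqref{eq:ratio}. The derivation $\widetilde D$ does not decrease orders. Since $sD_sF'$ has positive order, $s\widetilde D_s-sD_s$ strictly increases orders.

Suppose that $f$ has order $\rho>0$. Then $s\widetilde D_sf$ has order exactly $\rho$. On the other hand,
\[
 s\widetilde D_sf=s\widetilde D(\widetilde D_sF'')
\]
has order at least $1+\rho$. This contradiction shows that $f$ is a unit.

\emph{Step 6: the ring $A$ is regular.}
Since $\Delta\ne0$, there is a unique derivation $\delta$ in the $\mathcal F$-span of $\partial_v,\partial_1,\dots,\partial_{n-1}$ with $\delta F=e_n$. By Steps~4 and~5 it preserves $A_\qq$ for every prime $\qq$ of height one. By normality it preserves $A$. Also $\delta s=0$.

By \eqref{eq:basis}, there is a linear form $\Lambda$ with coefficients in $\C[[t]]$ such that $\Lambda(e_n)=1$ and $\Lambda(\partial_j\Gamma)=0$ for $j\le n-1$. Then $w=\Lambda(x)\in\mm$ satisfies
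\[
 \delta w=\Lambda(e_n-\delta\Gamma)+(\delta\Lambda)(x)\in1+\mm.
\]
Zariski's lemma \cite[Lemma~4]{Zar65} states that if a derivation of a complete local ring containing $\mathbb Q$ sends some $w\in\mm$ to a unit, then the ring is $A'[[w]]$, where $A'$ is the kernel of the derivation. Here $A'$ is normal of dimension one, so it is a discrete valuation ring. It contains $s$, which is a uniformizer because $s\notin\mm^2$. Hence $A=k[[s,w]]$.

\emph{Step 7: conclusion.}
Write $x=X(w,s)$ and use the parameter $y=w$. By Step~3, the identities \eqref{eq:kernel} and \eqref{eq:pullback} hold at all $w,w^*\in sO$, and hence in $k[[s,w,w^*]]$. They say that the formal map
\[
 \Phi(w,w^*,t,s)=\bigl(\Gamma+X(w,s),\,\bar\Gamma+\bar X(w^*,s)\bigr)
\]
satisfies $\Phi^*\omega=\sigma$. Pull back $T\wedge\ddc\|z\|^2$, which is a constant multiple of $h\,\dd V$. We obtain
\[
 (h\circ\Phi)\cdot\Jac\Phi=\mathrm{const}\cdot s^m\sum_i\partial_wX_i\,\partial_{w^*}\bar X_i,
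\]
with a nonzero constant. Evaluation at $v=0$ shows that $\partial_wX(0,0)$ is a nonzero multiple of $V_0=(V\circ q)|_{s=0}$. So the last sum has a nonzero sum of squares in $k_0$ as its constant term, and is a unit.

By unique factorization, $h\circ\Phi$ is a power of $s$ times a unit. Its constant term is $h\circ\Gamma=0$, so it vanishes for $s=0$. Take the terms of degree $r$ in $(w,w^*)$ at $s=0$. By (c), they show that the Taylor term of degree $r$ of $h$ at $\Gamma(t)$ vanishes at $(wV_0,w^*\bar V_0)$. This is an identity over $\C[[t]]$, and setting $t=0$ proves the lemma.
\end{proof}

\subsection{The exceptional divisors}

For the rest of this section, assume that $u$ belongs to a quasianalytic class $\mathcal C$ on a connected open set, and that $h\not\equiv0$. Let $\pi\colon\widetilde W\to W$ be given by Theorem~\ref{thm:resolution}, and let $D=\{(h\circ\pi)\Jac\pi=0\}$.

The entries of the adjugate of $(u_{i\bar j})$ are bounded by $h$. A smooth function bounded by a monomial is smoothly divisible by it. So the adjugate divided by $h$, which is the projector defining $\gamma$, lifts smoothly to $\widetilde W$. Thus $\gamma\circ\pi$ extends to a smooth map $\tilde\gamma\colon\widetilde W\to\PP^{n-1}$.

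\begin{proposition}\label{prop:exceptional}
Let $E$ be an open subset of the smooth part of $D$ on which $\Jac\pi=0$. At each point of $E$, either $(\pi,\tilde\gamma)|_E$ is not an immersion, or $\pi^*\omega^{n-2}|_E=0$.
\end{proposition}

\begin{proof}
Suppose that both alternatives fail at some point, and hence on an open set. Shrink $E$ so that both fail everywhere, $\pi|_E$ is a submersion onto a submanifold $Y$, and $h$ has constant vanishing order $r$ along $Y$. Since $Y$ lies in the image of the centers of codimension at least two, $\dim Y\le2n-2$.

The fibers of $\pi|_E$ have positive dimension and are immersed by $\tilde\gamma$. So $Y$ does not meet $U$, and $r\ge1$. Since $\omega^{n-2}|_Y\ne0$, the kernel $K_p$ of $\omega(p)$ has complex dimension two for $p\in Y$, and $T_pY+K_p=\C^n$. By continuity, $\tilde\gamma(e)\subset K_{\pi(e)}$. Hence the fibers have dimension $1$ or $2$, and $\Pi_p=T_pY\cap K_p$ has real dimension $2$ or $1$, respectively. At most one complex line contains $\Pi_p$. After shrinking $E$ again, we may assume that $\Pi_{\pi(e)}\not\subset\tilde\gamma(e)$ for all $e\in E$.

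Let $h^{(r)}_p$ be the Taylor term of degree $r$ of $h$ at $p$. We claim that
\begin{equation}\label{eq:claim}
 h^{(r)}_{\pi(e)}\text{ vanishes on }\tilde\gamma(e)\qquad\text{for all }e\in E.
\end{equation}
By continuity, it suffices to prove this at points arbitrarily close to a given $e_0$. Put $p=\pi(e_0)$. Let $\Sigma\subset T_pY$ be spanned by a complement of $\Pi_p$ and a vector of $\Pi_p\setminus\tilde\gamma(e_0)$. Then $\dim\Sigma=2n-3$, $\omega^{n-2}|_\Sigma\ne0$, and $\Sigma\cap\tilde\gamma(e_0)=0$.

Choose coordinates $(t,b,s)\in\R^{2n-3}\times\R^2\times\R$ of class $\mathcal C$, centered at $e_0$, in which $E=\{s=0\}$ and $\dd\pi(e_0)$ maps the $t$-directions onto $\Sigma$. For small $s_1\neq0$, the map $\pi$ is a local diffeomorphism into $U$ at $(0,0,s_1)$. At that point, the $t$-directions and the lift of $\gamma$ span a hyperplane. For some arbitrarily small $b_1\in\R^2$, the vector $\partial_s+b_1\cdot\partial_b$ lies outside this hyperplane. Put
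\[
 q(t,s)=\pi\bigl(t,(s-s_1)b_1,s\bigr).
\]
Then $q^*T\ne0$ at $(0,s_1)$. By quasianalyticity, $q^*T$ is nowhere flat. So there are points $(t,0)$, with $t$ arbitrarily small, near which $q^*T$ is a power of $s$ times a volume form. The other hypotheses of Lemma~\ref{lem:formal} hold there by the choice of $\Sigma$ and $Y$. This proves \eqref{eq:claim}.

Fix $p\in Y$. Since $h$ has constant order along $Y$, the polynomial $h^{(r)}_p$ is invariant under translations by $T_pY$. By \eqref{eq:claim}, it vanishes on $T_pY+\ell$ for infinitely many complex lines $\ell\subset K_p$ that do not contain $\Pi_p$. Each of these spaces has real codimension at most one. Any two of them span $\C^n$, because two distinct lines span $K_p$. Hence $h_p^{(r)}=0$, which contradicts the definition of $r$.
\end{proof}

\subsection{Stokes' formula on the critical set}

For a complex linear form $a$ on $\C^n$, put
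\[
 u_a=u+2\operatorname{Re}a,\qquad B_a=\{z\in U:\partial u_a|_{\gamma(z)}=0\}.
\]
Thus $\ddc u_a=\omega$, and $B_a$ is the set of critical points of $u_a$ on the leaves. It is the zero set of a section of $\gamma^*\mathcal O(1)$. By Sard's theorem, this section is transverse to zero for almost every $a$.

For such $a$, we orient $B_a$ as follows. If $g$ represents the section in a local frame, a $(2n-2)$-form $\Theta$ is nonnegative on $B_a$ when $\ii\,\dd g\wedge\dd\bar g\wedge\Theta\ge0$.

In a flow box we can take $g=\partial_v(u_a\circ F)$, which is holomorphic in $v$. Then
\[
 \ii\,\dd g\wedge\dd\bar g\wedge T=|\partial_vg|^2\,\ii\,\dd v\wedge\dd\bar v\wedge T\ge0.
\]
At a point of $B_a$, the form $\dd u_a$ annihilates $\gamma$. So $\dd u_a\wedge\dc u_a\wedge\omega^{n-2}$ is a nonnegative multiple of $T$ there. Consequently
\begin{equation}\label{eq:positive}
 T\ge0\qquad\text{and}\qquad\dd u_a\wedge\dc u_a\wedge\omega^{n-2}\ge0\qquad\text{on }B_a.
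\end{equation}

\begin{proposition}\label{prop:stokes}
For almost every $a$, the manifold $B_a$ has finite volume over compact subsets of $W$, and
\[
 \int_{B_a}\dd\varphi\wedge\omega^{n-2}=0
\]
for every smooth $1$-form $\varphi$ with compact support in $W$.
\end{proposition}

\begin{proof}
The section defining $B_a$ lifts to a smooth section of $\tilde\gamma^*\mathcal O(1)$. For almost every $a$, the lift is transverse to zero on $\widetilde W$ and on every stratum of $D$. Its zero set $\widetilde B_a$ is then a closed submanifold, which $D$ cuts locally into orthants. The proper map $\pi$ identifies $\widetilde B_a\setminus D$ with $B_a\cap W$, up to a set of $(2n-2)$-dimensional measure zero. This proves the finiteness of the volume.

Apply Stokes' formula to $\pi^*(\varphi\wedge\omega^{n-2})$ on the pieces of $\widetilde B_a\setminus D$, oriented by $\pi$. Along a face where $\Jac\pi\ne0$, the orientation extends across the face, and the two boundary terms cancel.

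Along a face contained in a set $E$ as in Proposition~\ref{prop:exceptional}, consider the form
\[
 \dd g\wedge\dd\bar g\wedge\pi^*(\varphi\wedge\omega^{n-2}).
\]
It has top degree on $E$ and is pulled back by $(\pi,\tilde\gamma)$. By that proposition, it vanishes on $E$. Since $g|_E$ is a submersion along $\widetilde B_a\cap E$, the form $\pi^*(\varphi\wedge\omega^{n-2})$ vanishes on the face.
\end{proof}

\section{The quasianalytic case}\label{sec:quasi}

Let $C^M$ be quasianalytic. Suppose that $u$ is plurisubharmonic near $0$ and of class $C^M$ outside $0$, with $u(0)=-\infty$ and $\MA(u)=\delta_0$. We must show that $\nu(u,0)>0$.

We work on a small punctured ball $X$. After adding a constant, we may assume that $u>2$ on the boundary sphere. Then $u\colon X\cap\{u<2\}\to(-\infty,2)$ is proper. By Stokes' formula, $\dc u\wedge T$ has integral one on every regular level set. Hence
\begin{equation}\label{eq:push}
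 u_*\mu=\dd t\qquad\text{on }(-\infty,2).
\end{equation}
In particular $J\not\equiv0$ and $h\not\equiv0$. Both functions are of class $\mathcal C$ on the connected set $X$, so they vanish to finite order at every point. It follows that $J>0$ almost everywhere and that $\log J$ is locally integrable on $X$.

\subsection{The number of critical points}

By \eqref{eq:J}, $u$ is nonconstant on almost every plaque. Define a measure $\beta$ on $U$ as follows. On each plaque, count the zeros of $\partial_v(u\circ F)$ with multiplicity, and then integrate over the plaques against $T$. Extend $\beta$ by zero to $X$.

\begin{proposition}\label{prop:finite}
We have $\beta(\{u<0\})<\infty$.
\end{proposition}

\begin{proof}
For $R>1$, choose $\chi_R\in C_c^\infty((-R-1,1))$ with values in $[0,1]$. We require that $\chi_R$ be nondecreasing on $(-\infty,0]$, equal to $1$ on $[-R,0]$, and independent of $R$ on $[0,1]$.

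Take $a$ so small that $|u_a-u|<1/2$ on $X$. Then $\chi_R(u_a)$ is supported in the compact set $\{-R-2\le u\le3/2\}$. For almost every such $a$, apply Proposition~\ref{prop:stokes} on a neighborhood of this set, with $\varphi=\chi_R(u_a)\,\dc u_a$. This gives
\[
 \int_{B_a}\chi_R(u_a)\,T=-\int_{B_a}\chi_R'(u_a)\,\dd u_a\wedge\dc u_a\wedge\omega^{n-2}.
\]
By \eqref{eq:positive}, the region $\{u_a\le0\}$ contributes a nonpositive amount to the right side. The remaining part is at most a fixed constant times the volume of $B_a\cap\{-1/2\le u\le3/2\}$. These sets form a bounded definable family in the structure of Theorem~\ref{thm:ominimal}, so their volumes are uniformly bounded. Thus
\begin{equation}\label{eq:uniform}
 \int_{B_a}\chi_R(u_a)\,T\le C,
\end{equation}
with $C$ independent of $R$ and $a$.

By the area formula and Sard's theorem, the measure $T|_{B_a}$ is obtained from $u_a$ exactly as $\beta$ is obtained from $u$. Let $f$ be continuous with compact support in $U\cap\{u<0\}$, and let $0\le f\le1$. Fix $R$ so that $u>-R+1$ on its support. Let $a\to0$ through values for which \eqref{eq:uniform} holds. Hurwitz's theorem on the plaques and Fatou's lemma give
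\[
 \int f\,\dd\beta\le\liminf_{a\to0}\int_{B_a}f\,T\le C.
\]
Taking the supremum over $f$ proves the proposition.
\end{proof}

\subsection{The curvature term}

Define $Q\ge0$ almost everywhere by $\kappa\wedge T=Q\mu$, where $\kappa$ is the form in Lemma~\ref{lem:curvature}. On $\{u<0\}$, put $P=Q+u^{-2}$.

\begin{lemma}\label{lem:currents}
The measure $Q\mu$ is locally finite on $X\cap\{u<0\}$, and $\log P$ is locally integrable there. On this set we have, for some $c>0$,
\begin{align}
 \ddc(\log J\cdot T)&=Q\mu+2\beta,\label{eq:first}\\
 \ddc(\log P\cdot T)&\ge cP\mu-2\beta.\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Locally on $X$ we have $|\kappa|\le Ch^{-2}$ and $J\le Ch$. Hence $Q\le CJ^{-2}$, and $\log P$ is locally integrable.

On a plaque where $u$ is nonconstant, \eqref{eq:J} gives
\[
 \ddc\log J=\kappa+2[\operatorname{div}\partial_v(u\circ F)].
\]
On the same plaque, $P\,\dd u\wedge\dc u$ is the sum of $\kappa$ and $u^{-2}\dd u\wedge\dc u$. Since $u$ is harmonic, the second form is a pullback of the Poincar\'e metric of a half-plane. So both forms satisfy an inequality of the kind stated in Lemma~\ref{lem:curvature}. Their sum does too, because
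\[
 \ddc\log(k_1+k_2)\ge\frac{k_1\ddc\log k_1+k_2\ddc\log k_2}{k_1+k_2}
 \qquad\text{and}\qquad
 \frac{k_1^2+k_2^2}{k_1+k_2}\ge\frac{k_1+k_2}2.
\]
Therefore
\[
 \ddc\log P\ge cP\,\dd u\wedge\dc u-2[\operatorname{div}\partial_v(u\circ F)].
\]
Integrating over the plaques proves \eqref{eq:first} and \eqref{eq:second} on $U$.

To cross $\{h=0\}$, choose a smooth nondecreasing function $\chi$ equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. Put $\chi_j=\chi(j^{-1}\log h)$. Since $h$ is smooth and nonnegative, $|\dd h|^2\le Ch$ on compact sets. Also $|T|\le Ch$. So, for every test function $f\ge0$,
\[
 \bigl|\ddc(\chi_jf)\wedge T-\chi_j\,\ddc f\wedge T\bigr|\le\frac{C_f}{j}\,\dd V.
\]
Test both formulas against $\chi_jf$, which has compact support in $U$, and let $j\to\infty$. The left sides converge because $\log J$ and $\log P$ are locally integrable. Fatou's lemma applied to \eqref{eq:first} shows that $Q\mu$ is locally finite. Dominated convergence then gives both formulas across $\{h=0\}$.
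\end{proof}

\begin{proposition}\label{prop:twist}
We have $\int_{\{u\le-3\}}Q\,\dd\mu<\infty$.
\end{proposition}

\begin{proof}
For $R>4$, choose a smooth function $\phi\ge0$ supported in $[-2R,-2]$ and equal to $1$ on $[-R,-3]$. We take $\phi$ independent of $R$ on $[-3,-2]$, and such that $\phi\le1$, $|\phi'|\le C/R$ and $|\phi''|\le C/R^2$ on $[-2R,-R]$. Put
\[
 I_R=\int\phi(u)^4P\,\dd\mu,
\]
which is finite by Lemma~\ref{lem:currents}.

Since $\omega\wedge T=0$, we have $\ddc f(u)\wedge T=f''(u)\mu$ for every smooth $f$. Test \eqref{eq:second} against $\phi(u)^4$ and use Proposition~\ref{prop:finite}. This gives
\[
 cI_R\le C+\frac C{R^2}\int_{\{-2R\le u\le-R\}}\phi(u)^2\,|\log P|\,\dd\mu.
\]
On the region of integration, $P\ge(2R)^{-2}$, so $|\log P|\le2\log(2R)+2\sqrt P$. By \eqref{eq:push}, that region has $\mu$-measure $R$. The Cauchy--Schwarz inequality yields
\[
 cI_R\le C+\frac{C\log R}{R}+CR^{-3/2}\sqrt{I_R}.
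\]
Thus $I_R$ is bounded as $R\to\infty$, and the proposition follows.
\end{proof}

\subsection{Positivity of the Lelong number}

\begin{proof}[Proof of \textup{(i)}$\Rightarrow$\textup{(ii)} in Theorem~\ref{thm:main}]
We keep the assumptions of this section. By \eqref{eq:push}, there is a locally integrable function $S$ on $(-\infty,0)$ with
\[
 u_*(\log J\cdot\mu)=S(t)\,\dd t.
\]
Testing \eqref{eq:first} against functions of $u$ gives
\[
 S''=u_*(Q\mu+2\beta).
\]
By Propositions~\ref{prop:finite} and~\ref{prop:twist}, this positive measure has finite mass on $(-\infty,-3)$. So $S$ agrees almost everywhere with a convex function whose derivative is bounded on $(-\infty,-4]$. In particular, there is $C>0$ such that $S(t)\le C|t|$ for almost every $t\le-4$.

For $j\ge4$, let $A_j=\{-j-1<u<-j\}$. By \eqref{eq:push}, $\mu$ is a probability measure on $A_j$. Jensen's inequality gives
\[
 \int_{A_j}\dd V=\int_{A_j}J^{-1}\,\dd\mu\ge\exp\Bigl(-\int_{-j-1}^{-j}S(t)\,\dd t\Bigr)\ge\e^{-C(j+1)}.
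\]
Hence $\int_{A_j}\e^{-Cu}\,\dd V\ge\e^{-C}$ for all $j\ge4$. The sets $A_j$ are disjoint and shrink to the origin. So $\e^{-Cu}$ is not integrable on any neighborhood of $0$, and Skoda's theorem gives $\nu(u,0)>0$. Therefore \eqref{eq:main} has no solution in a quasianalytic class $C^M$.
\end{proof}

\end{document}
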